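\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\trans}{^\top}
\newcommand{\off}{^{\sharp}}
\newcommand{\oml}{{\bf m}}
\newcommand{\Rmn}{\operatorname{Mat}_n(\mathbb{R})}
\newcommand{\Rsn}{\operatorname{Sym}_n(\mathbb{R})}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\qual}{\mathcal{Q}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\piner}{\operatorname{pin}}

\title{A proof of the bifurcation lemma by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bifurcation lemma of Fallat, Hall, Lin, and Shader says that a matrix with a strong property can be modified, keeping its graph and the strong property, so that it takes on the spectrum, ordered multiplicity list, or inertia of any nearby symmetric matrix. This note gives a short proof that needs neither the inverse function theorem nor tangent spaces. For the strong spectral and strong multiplicity properties, the required matrix is found by minimizing one explicit function. For the strong Arnol'd property, a known change of the diagonal suffices. The method also gives an explicit radius for the strong spectral property and proves the non-symmetric version of the lemma.
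\end{abstract}

\section{Introduction}

For a graph $G$ with vertices $1,\ldots,n$, write $\mptn(G)$ for the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries lie exactly at the edges of $G$. The diagonal is unrestricted. Describing the spectra of these matrices is the inverse eigenvalue problem of a graph (IEP-$G$).

Much of the progress on the IEP-$G$ rests on the strong properties. Colin de Verdi\`ere \cite{CdV} used the strong Arnol'd property to define his graph parameter, and Barrett et al.\ \cite{gSAP} introduced the strong spectral and strong multiplicity properties. Fallat, Hall, Lin, and Shader \cite[Theorem~3.2]{bifur} then proved the bifurcation lemma, by which each of these properties allows the eigenvalues to be perturbed while the graph stays fixed. Their proof has three stages. Each property is converted into a spanning condition, using orthogonal complements computed in \cite{gSAP}. That condition is identified with the surjectivity of the derivative of a perturbation map, one map for each property. Finally, a surjective form of the inverse function theorem is derived and applied. The recent analogues for symplectic eigenvalues \cite{GHSW}, weighted Laplacian matrices \cite{CFGL}, and rooted graphs \cite{AFHLS} also rely on the inverse function theorem.

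Can the lemma be obtained directly from the definitions of the strong properties?

We show that it can. Among the matrices with the desired spectrum, we minimize the norm of the entries that ought to vanish plus the squared distance to the given matrix. If those entries do not vanish at the minimum, then after normalization they form a matrix that almost violates the strong property, and compactness rules this out. Section~\ref{sec:min} carries out the minimization, and Section~\ref{sec:bifur} deduces the bifurcation lemma. The proof is complete at that point. Section~\ref{sec:app} extracts an explicit radius, and Section~\ref{sec:nsym} treats non-symmetric matrices.

Several ingredients come from earlier work. Minimizing a norm plus a quadratic penalty, and then taking a limit of unit vectors, is the method of metric approximations of Mordukhovich \cite{Mor80}; see \cite[Chapter~2]{Mor06}, and compare Ekeland's principle \cite{Eke74}. The description of critical points on an isospectral set by commutators is familiar from Chu and Driessel \cite{CD90} and Brockett \cite{Bro91}. Moving the eigenvalues by a polynomial close to $x$ is an idea from \cite{bifur}. For the strong Arnol'd property we use the argument of Arav, Hall, Li, and van der Holst \cite[Lemma~1]{AHLvdH13}. No result from these sources is assumed. Our contribution is the treatment of the other two properties by a single minimization.

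We use the following notation. The real $n\times n$ matrices form the space $\Rmn$, and the symmetric ones form $\Rsn$. Both carry the Frobenius norm $\|Y\|=\tr(Y\trans Y)^{1/2}$. We write $Y\circ Z$ for the entrywise product and $[Y,Z]=YZ-ZY$. For $A\in\Rsn$, the multiset of eigenvalues is $\spec(A)$ and the number of distinct eigenvalues is $q(A)$. Their multiplicities, listed from the smallest eigenvalue to the largest, form the \emph{ordered multiplicity list} $\oml(A)$. The \emph{partial inertia} $\piner(A)=(n_+(A),n_-(A))$ counts the positive and the negative eigenvalues.

\subsection{Strong properties}

Let $A\in\mptn(G)$, and consider the matrices $X\in\Rsn$ with $A\circ X=I\circ X=O$. The matrix $A$ has
\begin{itemize}
\item the \emph{strong spectral property} (SSP) if no such $X\neq O$ satisfies $[A,X]=O$;
\item the \emph{strong multiplicity property} (SMP) if no such $X\neq O$ satisfies both $[A,X]=O$ and $\tr(A^kX)=0$ for $0\leq k<q(A)$;
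\item the \emph{strong Arnol'd property} (SAP) if no such $X\neq O$ satisfies $AX=O$.
\end{itemize}

For $Y\in\Rsn$, let $Y\off$ be obtained from $Y$ by setting to zero the diagonal entries and the entries at the edges of $G$. The map $Y\mapsto Y\off$ is an orthogonal projection, and $Y\in\mptn(G)$ exactly when $Y\off=O$ and $Y$ is nonzero at every edge. Call $X\in\Rsn$ a \emph{test matrix} if $X\off=X$ and $\|X\|=1$. The test matrices form a compact set. To handle the SSP and the SMP together, put
\[
r=0\ \text{ for the SSP}\qquad\text{and}\qquad r=n\ \text{ for the SMP}.
\]

\begin{proposition}
\label{prop:test}
A matrix $B\in\mptn(G)$ lacks the SSP or the SMP, respectively, if and only if some test matrix $X$ satisfies $[B,X]=O$ and $\tr(B^kX)=0$ for $0\leq k<r$.
\end{proposition}
\begin{proof}
The conditions $B\circ X=I\circ X=O$ say that $X\off=X$. The powers $B^k$ with $k<n$ span the same space as those with $k<q(B)$, because $q(B)$ is the degree of the minimal polynomial of $B$.
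\end{proof}

\section{A minimization problem}
\label{sec:min}

For $\bc=(c_0,\ldots,c_{r-1})\in\mathbb{R}^r$, let $p_{\bc}(x)=x+\sum_{0\leq k<r}c_kx^k$. In the case of the SSP there is no variable $\bc$, and this polynomial is just $x$.

\begin{lemma}
\label{lem:min}
Let $A\in\mptn(G)$ and $M\in\Rsn$. The function
\[
f(N,\bc)=\|p_{\bc}(N)\off\|+\|N-A\|^2+\|\bc\|^2
\]
attains a minimum over all $\bc\in\mathbb{R}^r$ and all $N\in\Rsn$ with $\spec(N)=\spec(M)$. Let $(N,\bc)$ be a minimizer and $B=p_{\bc}(N)$. Then
\begin{equation}
\label{eq:close}
\|N-A\|^2+\|\bc\|^2\leq\|M-A\|+\|M-A\|^2.
\end{equation}
If $B\off\neq O$, then the test matrix $X=B\off/\|B\off\|$ satisfies
\begin{equation}
\label{eq:crit}
[B,X]=2[N,A]\quad\text{and}\quad\tr(N^kX)=-2c_k\ \text{ for }0\leq k<r.
\end{equation}
\end{lemma}
\begin{proof}
The minimum exists because $f$ is continuous, $N$ ranges over a compact set, and $f\geq\|\bc\|^2$. Since $\|M\off\|=\|(M-A)\off\|\leq\|M-A\|$, inequality \eqref{eq:close} follows from $f(N,\bc)\leq f(M,\bzero)$.

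Suppose $B\off\neq O$. Then $Y\mapsto\|Y\off\|$ is differentiable at $B$, with derivative $\tr(HX)$ in the direction $H\in\Rsn$. Differentiating $f$ with respect to $c_k$ gives $\tr(N^kX)+2c_k=0$. Next, for a skew-symmetric $K$, replace $N$ by $e^{tK}Ne^{-tK}$. This matrix is symmetric with the same spectrum, and $B$ becomes $e^{tK}Be^{-tK}$. Differentiating $f$ at $t=0$ gives
\[
0=\tr\bigl([K,B]X\bigr)+2\tr\bigl([K,N](N-A)\bigr)=\tr\bigl(K([B,X]-2[N,A])\bigr).
\]
The choice $K=[B,X]-2[N,A]$, which is skew-symmetric, yields $0=\tr(K^2)=-\|K\|^2$. Hence $[B,X]=2[N,A]$.
\end{proof}

The first term of $f$ is deliberately not squared. As a result, $X$ has norm one however small $B\off$ is, while the right-hand sides in \eqref{eq:crit} tend to zero as $M\to A$.

\section{Bifurcation lemma}
\label{sec:bifur}

We first dispose of the SAP. The next proposition is the stable northeast lemma of \cite{AHLvdH13}, and we give the proof found there, with all of its rank-one steps taken at once.

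\begin{proposition}
\label{prop:ne}
Let $A\in\mptn(G)$ have the SAP and $\piner(A)=(a,b)$. If $a'\geq a$, $b'\geq b$, and $a'+b'\leq n$, then some $A'\in\mptn(G)$ has the SAP and $\piner(A')=(a',b')$.
\end{proposition}
\begin{proof}
By the spectral theorem, $A=\sum_{i=1}^{a+b}d_i\bu_i\bu_i\trans$ with the $\bu_i$ independent, $a$ of the $d_i$ positive, and $b$ of them negative. Extend the $\bu_i$ to a basis $\bu_1,\ldots,\bu_n$ using standard basis vectors. Choose the remaining $d_i$ so that, in total, $a'$ are positive and $b'$ are negative, and let $A'=\sum_{i=1}^nd_i\bu_i\bu_i\trans$. Then $A'-A$ is diagonal, so $A'\in\mptn(G)$, and $\piner(A')=(a',b')$ by Sylvester's law of inertia. If $A'X=O$, then independence gives $d_i\bu_i\trans X=\bzero$ for every $i$, so $AX=O$. Thus $A'$ inherits the SAP from $A$.
\end{proof}

\begin{theorem}[Bifurcation lemma]
\label{thm:bifur}
For every graph $G$ on $n$ vertices and every $A\in\mptn(G)$, there is $\epsilon>0$ such that the following hold whenever $M\in\Rsn$ and $\|M-A\|<\epsilon$.
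\begin{enumerate}
\item[\rm (a)] If $A$ has the SSP, then some $A'\in\mptn(G)$ has the SSP and $\spec(A')=\spec(M)$.
\item[\rm (b)] If $A$ has the SMP, then some $A'\in\mptn(G)$ has the SMP and $\oml(A')=\oml(M)$.
\item[\rm (c)] If $A$ has the SAP, then some $A'\in\mptn(G)$ has the SAP and $\piner(A')=\piner(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Cases (a) and (b).} Suppose that $A$ has the strong property in question, but that there is a sequence $M_j\to A$ for which no $A'$ exists. Apply Lemma~\ref{lem:min} to $M_j$ to obtain $N_j$, $\bc_j$, and $B_j=p_{\bc_j}(N_j)$. By \eqref{eq:close},
\[
N_j\to A,\qquad\bc_j\to\bzero,\qquad\text{and hence}\qquad B_j\to A.
\]

For large $j$, the matrix $B_j$ has the required spectral data. In case (a), $B_j=N_j$ has the spectrum of $M_j$. In case (b), the spectra of all the $M_j$ lie in one bounded interval, on which $p_{\bc_j}'\to1$ uniformly. So $p_{\bc_j}$ is eventually strictly increasing there, and $\oml(B_j)=\oml(N_j)=\oml(M_j)$.

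For large $j$, the matrix $B_j$ is also nonzero at every edge of $G$. Since it cannot serve as $A'$, either $B_j\off\neq O$, or $B_j$ lies in $\mptn(G)$ and lacks the strong property. By \eqref{eq:crit} or Proposition~\ref{prop:test}, respectively, there is a test matrix $X_j$ such that
\[
\begin{aligned}
&\text{either}&[B_j,X_j]&=2[N_j,A]&&\text{and}&\tr(N_j^kX_j)&=-2(\bc_j)_k&&\text{for }0\leq k<r,\\
&\text{or}&[B_j,X_j]&=O&&\text{and}&\tr(B_j^kX_j)&=0&&\text{for }0\leq k<r.
\end{aligned}
\]
Pass to a subsequence along which the same alternative holds and $X_j$ converges to a test matrix $X$. Both alternatives have the same limit, namely $[A,X]=O$ and $\tr(A^kX)=0$ for $0\leq k<r$. By Proposition~\ref{prop:test}, this contradicts the strong property of $A$.

\medskip
\noindent\textbf{Case (c).} Eigenvalues are continuous, so $n_+(M)\geq n_+(A)$ and $n_-(M)\geq n_-(A)$ for all $M$ near $A$. Now apply Proposition~\ref{prop:ne}.
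\end{proof}

\section{Applications}
\label{sec:app}

For the SSP, one estimate can replace the passage to the limit, and it shows how large $\epsilon$ may be taken. Below, a minimum over the empty set is $\infty$.

\begin{corollary}
\label{cor:radius}
Let $A\in\mptn(G)$ have the SSP. Let $\sigma>0$ be the minimum of $\|[A,X]\|$ over the test matrices $X$, let $\alpha>0$ be the least absolute value of an entry of $A$ at an edge of $G$, and let
\[
\rho=\min\left\{1,\ \alpha,\ \frac{\sigma}{2+4\|A\|}\right\}.
\]
Then Theorem~\ref{thm:bifur}{\rm(a)} holds with $\epsilon=\rho^2/2$, and $A'$ can be chosen with $\|A'-A\|<\rho$.
\end{corollary}
\begin{proof}
Let $\|M-A\|<\rho^2/2$ and take $N$ from Lemma~\ref{lem:min} with $r=0$. By \eqref{eq:close}, $\|N-A\|<\rho$, so $N$ is nonzero at every edge. If $N\off\neq O$, or if $N\in\mptn(G)$ lacks the SSP, then some test matrix $X$ satisfies $[N,X]=2\theta[N,A]$ with $\theta=1$ or $\theta=0$. Consequently $[A,X]=[A-N,\,X-2\theta A]$, and
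\[
\sigma\leq\|[A,X]\|\leq2\|A-N\|(1+2\|A\|)<\sigma.
\]
This is impossible, so we may take $A'=N$.
\end{proof}

In particular, if $A=Q\operatorname{diag}(\lambda_1,\ldots,\lambda_n)Q\trans$ with $Q$ orthogonal, we may choose $M=Q\operatorname{diag}(\mu_1,\ldots,\mu_n)Q\trans$. Thus every real list with $\sum_i(\mu_i-\lambda_i)^2<\rho^4/4$ is the spectrum of a matrix in $\mptn(G)$ with the SSP.

\section{Not necessarily symmetric matrices}
\label{sec:nsym}

Let $P$ be an $n\times n$ array of the symbols $+$, $-$, and $0$, and let $\qual(P)$ consist of the real matrices whose entries have these signs. Following \cite{bifur}, we say that $A\in\qual(P)$ has the \emph{non-symmetric strong spectral property} (nSSP) if no nonzero $X\in\Rmn$ satisfies $A\circ X=O$ and $[A,X\trans]=O$. The next result is \cite[Theorem~5.3]{bifur}. A similarity class need not be compact, so here we put the penalty on the conjugating matrix.

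\begin{theorem}
\label{thm:nsym}
If $A\in\qual(P)$ has the nSSP, then every $M\in\Rmn$ sufficiently close to $A$ is similar to a matrix in $\qual(P)$ with the nSSP.
\end{theorem}
\begin{proof}
In this proof, $Y\off$ is obtained from $Y\in\Rmn$ by setting to zero the entries at the nonzero positions of $P$, and a test matrix is any $X\in\Rmn$ with $X\off=X$ and $\|X\|=1$. Given $M$, let $S$ minimize
\[
g(S)=\|(SMS^{-1})\off\|+\|S-I\|^2
\]
over the compact ball $\|S-I\|\leq1/2$, all of whose members are invertible. Put $B=SMS^{-1}$. Since $\|S-I\|^2\leq g(I)\leq\|M-A\|$, we have $S\to I$ and $B\to A$ as $M\to A$. So for $M$ near $A$, the point $S$ is interior to the ball and $B$ has the correct sign at each nonzero position of $P$.

If $B\off\neq O$, let $X=B\off/\|B\off\|$. Differentiating $g(e^{tL}S)$ at $t=0$ gives
\[
0=\tr\bigl([L,B]X\trans\bigr)+2\tr\bigl(LS(S-I)\trans\bigr)
=\tr\bigl(L([B,X\trans]+2S(S-I)\trans)\bigr)
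\]
for every $L\in\Rmn$, so $[B,X\trans]=-2S(S-I)\trans$. If instead $B\in\qual(P)$ but $B$ lacks the nSSP, then some test matrix $X$ satisfies $[B,X\trans]=O$. Were either alternative to occur along a sequence $M_j\to A$, a limit point of the test matrices would satisfy $A\circ X=O$ and $[A,X\trans]=O$, contrary to the nSSP. Hence $B$ is the required matrix for all $M$ near $A$.
\end{proof}

\section{Concluding remarks}

Beyond elementary linear algebra and calculus, the proof of Theorem~\ref{thm:bifur} uses only the compactness of closed bounded sets. The equations that define the SSP and the SMP appear by themselves, as limits of the first-order conditions \eqref{eq:crit}, and for this reason the spanning form of these properties is never needed. The same limit shows that the new matrix keeps the strong property. The inverse function theorem does give one thing that minimization does not, namely a choice of $A'$ that depends smoothly on $M$, but that is not part of the statement of the bifurcation lemma.

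\end{document}
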